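\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{prob*}{Problem}

\def\zz{\mathbb{Z}}
\def\qq{\mathbb{Q}}
\def\rr{\mathbb{R}}
\def\cc{\mathbb{C}}
\def\ff{\mathbb{F}}
\def\hh{\mathbb{H}}
\def\U{\mathcal{U}}
\def\HH{\mathcal{H}}
\def\oo{\mathfrak{o}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\tr{\mathrm{tr}}
\def\Tr{\mathrm{Tr}}

\begin{document}

\title{The Obstruction to Nilpotent Decomposition in Integral Group Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite group $G$, let $q(G)$ be the group generated by the unipotent units of $\zz[G]$, modulo the subgroup generated by those that are nontrivial in only one Wedderburn component of $\qq[G]$. Jespers and Sun asked for which groups $q(G)$ is finite, and how $q(G)$ depends on the matrix components of $\qq[G]$. We show that $q(G)$ has finite index in a direct product with one factor for each matrix component, and we solve the classification problem completely: $q(G)$ is finite if and only if either $\qq[G]$ has no exceptional $2\times2$ matrix component or $G$ is one of twelve groups of order at most $32$. If $q(G)$ is infinite and $|G|>80$, then $q(G)$ contains a nonabelian free group. The proofs use hyperbolic Dehn filling, Coxeter groups and modular forms of weight three.

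\smallskip
\noindent Keywords: integral group ring, unipotent unit, nilpotent decomposition, exceptional component, Dehn filling, Coxeter group, cuspidal cohomology.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. A Wedderburn component $M_n(D)$ of $\qq[G]$, with $D$ a division ring, is a \emph{matrix component} if $n>1$. Every nilpotent element $\alpha$ of $\zz[G]$ is the sum of its projections $\alpha e$ to the matrix components, but these projections need not have integral coefficients. If they always do, then $G$ has the \emph{nilpotent decomposition property} (ND). This property arose in the work of Hales, Passi and Wilson \cite{HPW} on the multiplicative Jordan decomposition, and it was studied systematically by Jespers and Sun \cite{JS}.

Let $\U(G)$ be the group generated by the unipotent units of $\zz[G]$. Let $p\U(G)$ be the normal subgroup generated by the units $1+\alpha$ with $\alpha$ nilpotent and lying in a single component. The quotient
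$$q(G)=\U(G)/p\U(G)$$
is trivial exactly when $G$ has ND. Jespers and Sun posed two problems about it \cite[Section~6]{JS}. The first is to classify the finite groups for which $q(G)$ is finite. The second is to relate $q(G)$ to the matrix components.

The closest earlier work is that of Janssens and Margolis \cite{JM}, who introduced the notation $q(G)$. We call a component \emph{exceptional} if it is $M_2(D)$, with $D$ equal to $\qq$, an imaginary quadratic field or a definite quaternion algebra over $\qq$. Such a component occurs only if $G$ maps onto one of the groups tabulated by Eisele, Kiefer and Van Gelder \cite[Theorem~3.7]{EKV}, and each of these groups has one. Janssens and Margolis proved that $q(G)$ is finite if there is no exceptional component, and that it is infinite for a class of groups mapping onto $D_8$. The exceptional components are the difficult ones, because the corresponding arithmetic groups have real rank one.

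In this article we treat all finite groups. Theorem~\ref{thmA} concerns the second problem. It shows that $q(G)$ has finite index in a direct product of groups $q_e(G)$, one for each matrix component. Theorem~\ref{thmB} solves the first problem: if $\qq[G]$ has an exceptional component, then $q(G)$ is infinite unless $G$ is one of twelve groups. Eleven of these have ND, and the twelfth is $D_{12}$, with $q(D_{12})\simeq S_3$. In particular, for $|G|>32$ the sufficient condition of Janssens and Margolis is also necessary. For four groups of order $16$ our result corrects a statement in \cite{JM}; see Section~\ref{secEnd}.

The idea is to regard $q_e(G)$ as a subgroup of a Dehn filling of a hyperbolic orbifold of dimension $2$, $3$ or $5$. Usually the filling is negatively curved. To prove this we use the coning construction of Mosher and Sageev \cite{MoS} and of Fujiwara and Manning \cite{FM}, which extends the $2\pi$ theorem of Gromov and Thurston. Most of the remaining fillings are virtually Coxeter groups, as in the theory of locally toroidal polytopes \cite{MS}. For a few groups of order $40$, $72$ and $80$ we use cuspidal cohomology instead. It is obtained by Jacquet--Langlands transfer of residual representations of $\GL_4$, a construction due to Grobner \cite{Gro}. No computer calculation is needed.

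The article is arranged as follows. Section~\ref{secPre} fixes the notation. Section~\ref{secFill} contains the filling argument and Theorem~\ref{thmA}. Section~\ref{secSmall} treats the components that are too small for this argument. The group theory and Theorem~\ref{thmB} are in Section~\ref{secClass}.

\section{Preliminaries}\label{secPre}

For $H\le G$ we write $\widehat H=\sum_{h\in H}h$ and $\widetilde H=\widehat H/|H|$, and we abbreviate $\widehat{\langle g\rangle}$ and $\widetilde{\langle g\rangle}$ to $\widehat g$ and $\widetilde g$. The groups $D_n$ and $Q_n$ have order $n$. In $C_m\rtimes C_{2^j}$ with $m=3,4$, the action is by inversion. With $\circ$ denoting a central product, we put
$$M_{16}=\langle a,b\mid a^8=b^2=1,\ a^b=a^5\rangle,\qquad P_{16}=D_8\circ C_4,\qquad P_{32}=D_8\circ Q_8 .$$
We also put $H_{40}=C_5\rtimes C_8$ and $H_{72}=(C_3\times C_3)\rtimes C_8$, where a generator of $C_8$ induces an automorphism of order $4$.

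To a primitive central idempotent $e$ of $\qq[G]$ we attach
$$A=\qq[G]e,\qquad \Lambda=\zz[G]e,\qquad I=I(G)=\zz[G]\cap A .$$
The identity of $A$ is written $1$, and $\Lambda_\ell=\Lambda\otimes\zz_\ell$. \emph{Throughout, $N$ is the kernel of $G\to Ge$ and $k=|N|$.} We call $e$ exceptional if $A$ is exceptional. We call $H\le G$ \emph{spanning} if $\qq[H]e=A$. In that case $A$ is also a component of $\qq[H]$, so $I(H)\subseteq A$ is defined.

Let $\Gamma$ be the group of elements of reduced norm one in $\Lambda$. The subgroup $\Gamma(I)=\Gamma\cap(1+I)$ has finite index in $\Gamma$, and $\gamma\mapsto(1-e)+\gamma$ embeds it in the unit group of $\zz[G]$. Let $E(I)$ be the normal subgroup of $\Gamma$ generated by the unipotent elements of $\Gamma(I)$, and put
$$q_e(G)=\U(G)e/E(I).$$
We say that $G$ has \emph{ND at $e$} if $\alpha e\in I$ for every nilpotent $\alpha\in\zz[G]$. This is equivalent to $q_e(G)=1$.

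\begin{lem}\label{lemI}
Let $\tr$ be the trace of the regular representation of $A$ over $\qq$.
\begin{enumerate}
\item[(i)] $I=\{x\in A\mid \tr(x\Lambda)\subseteq|G|\zz\}$.
\item[(ii)] If $M\trianglelefteq G$ and $M\le N$, then $I(G)=|M|\,I(G/M)$. If $G$ has \textup{ND} at $e$, then so does $G/M$.
\item[(iii)] If $H$ is spanning, then $I(G)\subseteq[G:H]\,I(H)$. If also $H\ne G$ and $A$ is a matrix component, then $G$ does not have \textup{ND} at $e$.
\item[(iv)] $I\subseteq k\Lambda$, and $I\subseteq 2k\Lambda$ if $-1\in Ge$.
\end{enumerate}
\end{lem}

\begin{proof}
The coefficient of $g$ in $x\in A$ is $\tr(xg^{-1})/|G|$. This gives (i) and the first assertions of (ii) and (iii).

If $\alpha\in\zz[G]$ has nilpotent image in $\zz[G/M]$, then $\alpha\widehat M$ is nilpotent and has projection $|M|\alpha e$. This proves the rest of (ii). For (iii), choose a nilpotent element of $I(H)$ that is not in $[G:H]I(H)$. It is the projection of a nilpotent element of $\zz[H]$.

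For (iv) we may assume $k=1$, by (ii). If $ze=-1$ with $z\in G$, then $z$ is a central involution and $I\subseteq(1-z)\zz[G]$. Hence $I=Ie\subseteq2\Lambda$.
\end{proof}

We need two known results. The first is due to Bass, Vaserstein, Liehl and Venkataramana.

\begin{thm}[see {\cite[Theorem 2.8]{EKV}}]\label{thmBV}
Let $M_n(D)$ be a matrix component that is not exceptional, and let $\mathcal O$ be an order in $D$. The elementary matrices with off-diagonal entries in a given nonzero ideal of $\mathcal O$ generate a subgroup of finite index in $\SL_n(\mathcal O)$.
\end{thm}

\begin{thm}[{\cite[Theorem 1]{JM}}]\label{thmJM}
A finite nilpotent group $G$ has \textup{ND} if and only if $\qq[G]$ has at most one matrix component or $G\simeq C_4\rtimes C_8$.
\end{thm}

Now let $A=M_2(D)$ be exceptional and put $d=\dim_\qq D$. The group $\GL_2(D)$ acts by isometries on the upper half-space $\HH=(D\otimes\rr)\times\rr_{>0}$, which is hyperbolic $(d+1)$-space. Here $\Gamma$ acts as a lattice whose cusps are the points of $\mathbb P^1(D)$. For a nonzero nilpotent $\alpha\in A$, the element $1+\alpha$ is parabolic and fixes the cusp $\ker\alpha$.

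\begin{defn}
A nilpotent element $\alpha\in\Lambda$ \emph{persists} if the image of $1+\alpha$ in $\Gamma/E(I)$ has infinitely many conjugates. An exceptional $e$ is \emph{deep} if every nilpotent element of $\Lambda\setminus I$ persists.
\end{defn}

\begin{lem}\label{lemDeep}
If $\alpha\in\zz[G]$ is nilpotent and $\alpha e$ persists, then $q_e(G)$ is infinite. In particular, if $e$ is deep, then $q_e(G)$ is trivial or infinite.
\end{lem}

\begin{proof}
The group $\Gamma(I)$ has finite index in $\Gamma$ and normalizes $\U(G)e$.
\end{proof}

\section{The Group $q(G)$ and the Matrix Components}\label{secFill}

\subsection{Filling the cusps}

Let $e$ be exceptional, and let $\alpha,\beta\in A$ be nilpotent with $\alpha\beta\neq0$. They belong to different cusps, so they are simultaneously conjugate to $xe_{12}$ and $ye_{21}$ with $x,y\in D$. Put $\lambda(\alpha,\beta)=xy$. This is the nonzero eigenvalue of $\alpha\beta$, defined up to conjugacy in $D$. With the usual absolute value on $D\otimes\rr$, let
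$$\mu(I)=\inf\{\,|\lambda(\alpha,\beta)|\ :\ \alpha,\beta\in I\text{ nilpotent},\ \alpha\beta\ne0\,\}.$$

\begin{prop}\label{propFill}
Suppose that $|G|>2\dim_\qq A$ and $\mu(I)\ge40$. Then $\Gamma/E(I)$ is a non-elementary hyperbolic group and $e$ is deep. If $G$ does not have \textup{ND} at $e$, then $q_e(G)$ contains a free group of rank two.
\end{prop}

The first hypothesis holds whenever $|G|>32$.

\begin{proof}
Write $E=E(I)$. Suppose that all eigenvalues of $1+x\in\Gamma(I)$ are roots of unity. Then $\tr(x)$ is a sum of $\dim_\qq A$ numbers $\zeta-1$, and it is a multiple of $|G|$. Hence $\tr(x)=0$ and $1+x$ is unipotent. This applies to every element that fixes a point of $\HH$. It also applies to every element that fixes a cusp, since the unit group of an order in $D$ is finite. Thus $E$ acts freely on $\HH$, and the stabilizer $E_c$ of a cusp $c$ is a lattice of translations of the horospheres at $c$.

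Fix $\ell$ with $2\pi<\ell<\sqrt{40}$. Let $B_c$ be the horoball at $c$ on whose boundary the shortest translation in $E_c$ has length $\ell$. This family is $\Gamma$-invariant. Given two cusps, move them to $\infty$ and $0$, and let $1+xe_{12}$ and $1+ye_{21}$ be their shortest translations. The first horoball begins at height $|x|/\ell$ and the second has diameter $\ell/|y|$. They are disjoint because $|xy|>\ell^2$.

Remove the interiors of the $B_c$ from $\HH$ and divide by $E$. The result is a manifold with fundamental group $E$, bounded by flat tori $(T,g_T)$ of systole $\ell$. Put $\delta=2\pi/\ell<1$ and choose $r_0$ with $1<r_0<1/\delta$. There is a smooth function $f$ on $[0,r_0]$ such that $f''>0$ on $(0,r_0]$, $f(r)=\delta\sinh r$ near $0$, and $f(r)=\exp(r-r_0)$ near $r_0$. Attach to each $T$ the cone over $T$ with metric $dr^2+f(r)^2g_T$, and call the resulting space $X$.

Away from its apex, each cone has sectional curvatures between $-f''/f$ and $-(f'/f)^2$. Near the apex it is the hyperbolic cone over a flat torus of systole $2\pi$. This torus is CAT$(1)$, so that part of the cone is CAT$(-1)$ \cite[II.4.16 and II.3.14]{BH}. Thus $X$ is complete and locally CAT$(-\kappa)$ for some $\kappa>0$. The groups $E_c$ generate $E$, so $X$ is simply connected. Hence $X$ is CAT$(-\kappa)$ \cite[II.4.1]{BH}. The group $Q=\Gamma/E$ acts on $X$ properly and cocompactly by isometries, so it is hyperbolic.

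Suppose that $Q$ has a subgroup $Z$ of finite index that is trivial or infinite cyclic. Then $Z\backslash X$ is an aspherical closed pseudomanifold of dimension $d+1\geq2$. This gives $H_{d+1}(Z,\ff_2)\ne0$, which is false. So $Q$ is non-elementary.

Let $\alpha\in\Lambda\setminus I$ be nilpotent. Then $1+\alpha$ fixes an apex $c$ and acts on the corresponding torus by a nontrivial translation. So $c$ is an isolated fixed point. Since fixed sets are convex, it is the only one. The $Q$-orbit of $c$ is infinite, and therefore $\alpha$ persists.

Finally, if ND fails at $e$, then $q_e(G)$ is infinite by Lemma~\ref{lemDeep}. It is normal in a subgroup of finite index in $Q$. An infinite normal subgroup of a non-elementary hyperbolic group contains a free group of rank two.
\end{proof}

\begin{lem}\label{lemMu}
Let $e$ be exceptional. Then $\mu(I)\ge k^2$, and $\mu(I)\ge4k^2$ if $-1\in Ge$. Moreover, $\mu(I)/k^2$ is bounded below as follows.
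$$\begin{array}{|c|c|c|c|c|c|}\hline
Ge&\text{a $2$-group}&M_{16}&H_{40}&H_{72}&\SL(2,5)\\\hline
\text{bound}&4\sqrt2&8\sqrt2&4\sqrt5&12&100\\\hline
\end{array}$$
\end{lem}

\begin{proof}
By Lemma~\ref{lemI}(ii) we may assume $k=1$. For $\alpha,\beta\in\Lambda$ the element $\lambda(\alpha,\beta)$ is integral, so $|\lambda(\alpha,\beta)|^2$ is a positive integer. With Lemma~\ref{lemI}(iv), this gives the first two bounds. For all groups in the table, $-1\in Ge$. So $\lambda/4$ is integral whenever $\lambda=\lambda(\alpha,\beta)$ with $\alpha,\beta\in I$.

If $G$ is a $2$-group, then $\Lambda_2$ is a local ring and the nilpotent element $\alpha/2$ lies in its maximal ideal. So $\lambda/4$ is not a unit, and $|\lambda/4|^2\geq2$.

If $G=M_{16}$, then $\Lambda$ has $\zz[i]$-basis $1,a,b,ab$, where $a^2=i$ and $ba=-ab$. A nilpotent element of $I$ has the form $2(xa+yb+zab)$ with $ix^2+y^2-iz^2=0$. Squares in $\zz[i]$ are $0$ or $1$ modulo $2$. Hence $y\equiv0$ and $x\equiv z$ modulo $1+i$. For two such elements, $\lambda=8(ixx'+yy'-izz')$ is divisible by $8(1+i)$.

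For the last three groups the faithful exceptional components have $d=4$, so $\tr(\alpha\beta)=4(\lambda+\bar\lambda)$. Apply Lemma~\ref{lemI}(i) to $\alpha\beta$ and $(\alpha\beta)^2$. It shows that the odd part of $|G|$ divides $\lambda+\bar\lambda$ and $\lambda^2+\bar\lambda^2$, and hence divides $|\lambda|^2$. This gives the bounds for $H_{40}$ and $H_{72}$.

For $\SL(2,5)$, the faithful character of degree $4$ reduces modulo $5$ to the absolutely irreducible module $\mathrm{Sym}^3(\ff_5^2)$. Hence $\Lambda_5\simeq M_4(\zz_5)$. Lemma~\ref{lemI}(i),(iv) now give $I\subseteq10\Lambda$.
\end{proof}

\subsection{First main result: the structure of $q(G)$}

\begin{thmA}\label{thmA}
Let $G$ be a finite group, and let $e$ run through the primitive central idempotents of the matrix components of $\qq[G]$.
\begin{enumerate}
\item[(i)] The group $q(G)$ is a subgroup of finite index in $\prod_e q_e(G)$, and it projects onto each factor.
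\item[(ii)] If $e$ is not exceptional, then $q_e(G)$ is finite.
\item[(iii)] If $e$ is exceptional and $k\ge7$, then $q_e(G)$ is a subgroup of a hyperbolic group, and it is trivial or contains a free group of rank two.
\end{enumerate}
\end{thmA}

\begin{proof}
Part (ii) follows from Theorem~\ref{thmBV}, as in \cite{JM}. Part (iii) follows from Lemma~\ref{lemMu} and Proposition~\ref{propFill}.

The group $p\U(G)$ is the direct product of the groups $E(I)$. So $q(G)$ is a subdirect product of the $q_e(G)$. For each $e$, the group $K=[\Gamma(I),\U(G)e]\,E(I)$ lies in $\Gamma(I)$. Regarded as a group of units of $\zz[G]$, it lies in $\U(G)$. It remains to prove that $\U(G)e/K$ is finite, and by (ii) we may assume that $e$ is exceptional.

The group $\Gamma(I)$ has finitely many orbits of cusps. At each cusp the unipotent elements of $\Gamma$ form a finite group modulo $E(I)$. Moreover, $\Gamma(I)$ acts trivially on $\U(G)e/K$. Hence the unipotent elements of $\U(G)e$ map to a finite normal generating subset of $\U(G)e/K$, consisting of elements of finite order. By Dicman's lemma such a set generates a finite group.
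\end{proof}

\section{Exceptional Components of Small Level}\label{secSmall}

In this section we study the components for which $\mu(I)$ may be smaller than $40$.

\subsection{Components related to reflection groups}

\begin{prop}\label{propCox}
An exceptional $e$ is deep in each of the following cases\textup{:}
\begin{enumerate}
\item[(i)] $Ge\simeq S_3$ and $k\ge3$\textup{;}
\item[(ii)] $Ge\simeq D_8$, $P_{16}$ or $P_{32}$, and $k\ge2$\textup{;}
\item[(iii)] $Ge\simeq Q_8\times C_3$ or $\SL(2,3)$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Groups of type \textup{(i)}.}
Here $\Lambda$ consists of the matrices in $M_2(\zz)$ that are upper triangular modulo $3$. By Lemma~\ref{lemI}, $I=kI_0$, where $I_0$ consists of those that are strictly upper triangular modulo $3$. We have $\Gamma=\{\pm1\}\times\Gamma_1(3)$ and
$$\Gamma_1(3)=\langle x,y\mid(xy)^3=1\rangle,\qquad x=1+e_{12},\quad y=1-3e_{21}.$$
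Every unipotent element of $\Gamma$ is conjugate to a power of $x$ or $y$, and it lies in $1+I$ exactly when $k$ divides the exponent. Thus
\begin{equation}\label{eqTri}
\Gamma_1(3)/E(I)=\langle x,y\mid x^k=y^k=(xy)^3=1\rangle .
\end{equation}
For $k\ge3$ this is a Euclidean or hyperbolic triangle group. In it every nontrivial rotation has infinitely many conjugates.

\smallskip
\emph{Groups of type \textup{(ii)}.}
Put $n=d+1$, which is $2$, $3$ or $5$. The group $Ge$ is generated by pairwise anticommuting involutions $\gamma_1,\dots,\gamma_n$. Any transversal of $\{\pm1\}$ in $Ge$ is a basis of $\Lambda$, and $I=2k\Lambda$. The $\gamma_i$ and the $\gamma_i\gamma_j$ with $i<j$ form a basis of the elements of reduced trace zero in $\Lambda$.

Let $*$ be the involution of $A$ that inverts the elements of $Ge$. In suitable coordinates over $\rr$ it is conjugate transposition. The symmetric elements of $\Lambda$ form the lattice $L$ with basis $1,\gamma_1,\dots,\gamma_n$. On $L$, minus the determinant is the form $-x_0^2+x_1^2+\dots+x_n^2$. The action $x\mapsto gxg^*$ gives the hyperboloid model of $\HH$, and it maps $\Gamma$ with finite kernel onto a subgroup of finite index in $\mathrm O^+(L)$.

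Write $(v\wedge w)(x)=(v,x)w-(w,x)v$. The derivative of the action sends $\gamma_j$ to $-2(1\wedge\gamma_j)$ and $\gamma_i\gamma_j$ to $-2(\gamma_i\wedge\gamma_j)$. So it identifies the elements of reduced trace zero in $\Lambda$ with $2\bigwedge^2L$. Consequently the elements $1+\alpha$, with $\alpha\in m\Lambda$ nilpotent, act precisely as the transformations
$$T(v,2mw)=\exp(2m\,v\wedge w),\qquad v\in L\text{ primitive and isotropic},\quad w\in L\cap v^\perp .$$

Let $W$ be generated by the reflections $r_w$ in the vectors $w\in L$ of norm one. It has finite index in $\mathrm O^+(L)$, and its chamber is a right-angled polytope of finite volume \cite{ERT}. The lattice $(L\cap v^\perp)/\zz v$ is positive definite and unimodular of rank $d\le4$, so it has an orthonormal basis $w_1,\dots,w_d$. The vectors of norm one orthogonal to $v$ are the $\pm w_j+av$ with $a\in\zz$, and a direct calculation gives $r_{w_j}r_{w_j+v}=T(v,2w_j)$.

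It follows that every unipotent element of $\Gamma$ maps into $W$. Each $v$ is $W$-equivalent to an ideal vertex of the chamber. Hence the image of $E(I)$ is the normal closure in $W$ of the elements $(rs)^{2k}$, where $r$ and $s$ are the reflections in two facets that meet only at an ideal vertex. The quotient $W_k$ is the Coxeter group obtained by replacing the labels $\infty$ of these pairs by $2k$.

The diagram of $W$ is connected and has at least three nodes, because $W$ is a lattice. The diagram of $W_k$ has the same edges, all with label at least $4$. So $W_k$ is infinite and irreducible. It has no nontrivial finite normal subgroup, since the parabolic closure of one would be a finite normal parabolic subgroup.

The stabilizer in $W$ of an ideal vertex maps onto a standard parabolic subgroup $(D_{4k})^d$ of $W_k$. Therefore, if $\alpha\in\Lambda\setminus2k\Lambda$ is nilpotent, then $1+\alpha$ has a nontrivial image of finite order in $W_k$. By Dicman's lemma this image has infinitely many conjugates, so $\alpha$ persists.

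\smallskip
\emph{Groups of type \textup{(iii)}.}
Let $\omega$ be a primitive cube root of unity and put $\oo=\zz[\omega]$. Then $A=\hh_\qq\otimes\qq(\omega)$, where $\hh_\qq$ is the algebra of rational Hamilton quaternions. In the first case $Ge=Q_8\times\langle\omega\rangle$. In the second case $Ge$ consists of $Q_8$ and the elements
$$\pm\tfrac12(-1+\epsilon_1i+\epsilon_2j+\epsilon_3ij)\,\omega^{\epsilon_1\epsilon_2\epsilon_3},\qquad \epsilon_1,\epsilon_2,\epsilon_3=\pm1 .$$
So $\Lambda$ lies in the tensor product $\mathfrak M$ of the Hurwitz order with $\oo$. The nilpotent elements of $A$ are the $\alpha=xi+yj+z\,ij$ with $x^2+y^2+z^2=0$, and $\alpha\in\mathfrak M$ exactly when $x,y,z\in\oo$.

We claim that $\alpha\in I$ if and only if $x,y,z\in\mathfrak a=2k\sqrt{-3}\,\oo$. We may assume $k=1$. Let $\Tr$ be the trace of $\qq(\omega)$. For $Q_8\times C_3$, Lemma~\ref{lemI}(i) requires $\Tr(x\oo)\subseteq6\zz$, and likewise for $y$ and $z$. This is the claim. For $\SL(2,3)$ it requires
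$$\Tr(x),\Tr(y),\Tr(z)\in6\zz,\qquad \Tr\big((\epsilon_1x+\epsilon_2y+\epsilon_3z)\,\omega^{\epsilon_1\epsilon_2\epsilon_3}\big)\in12\zz .$$
Adding two conditions of the second kind gives $\Tr(x\omega)\in6\zz$. So $x\in\mathfrak a$, and likewise $y,z\in\mathfrak a$. Conversely, let $x,y,z\in\mathfrak a$. Since $2$ is prime in $\oo$, the equation $x^2+y^2+z^2=0$ forces $\pm x\pm y\pm z\in2\mathfrak a$. So all the conditions hold.

The order $\mathfrak M$ is an Eichler order of level $2$, and $\oo$ is a principal ideal domain. We may therefore identify $\mathfrak M$ with $\left(\begin{smallmatrix}\oo&\oo\\2\oo&\oo\end{smallmatrix}\right)$. For $a\in\oo$, let $s_a$ be the reflection in the hemisphere with centre $a$ and radius $1/\sqrt2$. Two of these hemispheres are orthogonal if their centres have distance one, and are disjoint otherwise. The open discs below them cover $\cc$.

Let $\Theta_\infty$ be the group of Euclidean isometries preserving $\oo$. By Poincar\'e's theorem, the $s_a$ are the Coxeter generators of a right-angled group $W$, and $\Theta=W\rtimes\Theta_\infty$ is a lattice with one cusp. The group $\Theta$ is induced by ring automorphisms of $\mathfrak M$, as $s_0(z)=1/(2\bar z)$. So it is commensurable with the image of $\Gamma$.

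By the claim, the image of $E(I)$ is the normal closure in $\Theta$ of the translations by $\mathfrak a$. The quotient is $\overline W\rtimes(\Theta_\infty/\mathfrak a)$. Here $\overline W$ is the right-angled Coxeter group with generators $s_a$, $a\in\oo/\mathfrak a$, in which $s_a$ and $s_b$ commute when $a-b$ is the class of a unit. The element $2$ is congruent neither to $0$ nor to a unit modulo $\mathfrak a$. Hence, for $m\ge1$, the element $(s_0s_2)^m$ has a unique reduced expression.

For nilpotent $\alpha\in\Lambda\setminus I$, the element $1+\alpha$ is $\Theta$-conjugate to a translation by some $x\in\oo\setminus\mathfrak a$. This translation conjugates $(s_0s_2)^m$ to $(s_xs_{x+2})^m\neq(s_0s_2)^m$. So its centralizer has infinite index, and $\alpha$ persists.
\end{proof}

\subsection{Components related to modular forms}

We first construct the nilpotent elements that we need.

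\begin{lem}\label{lemLift}
Let $e$ be exceptional, with $Ge\simeq\SL(2,3)$, $\SL(2,5)$, $H_{40}$ or $H_{72}$. Then some nilpotent $\alpha\in\zz[G]$ satisfies $\alpha e\in k\Lambda\setminus2k\Lambda$. In particular, $G$ does not have \textup{ND} at $e$. For the last two groups, $\Lambda_2\simeq M_4(\zz_2)$.
\end{lem}

\begin{proof}
As in Lemma~\ref{lemI}(ii), we may assume $k=1$. The failure of ND will then follow from Lemma~\ref{lemI}(iv).

In the first two cases an element $c$ of order $3$ has eigenvalue $1$ in $A$, so $f=\widetilde ce$ is a nontrivial idempotent of $\Lambda_2$. The summand $(1-f)\Lambda_2f$ is nonzero, so $(1-f)gf\notin2\Lambda_2$ for some $g\in G$. Take $\alpha=9(1-\widetilde c)g\widetilde c$.

Now let $G=O\rtimes\langle y\rangle$ with $|O|=5$ or $9$, and put $t=y^4$. The character of $A$ restricts to a sum of four linear characters of $O$. Let $f\in\zz_{(2)}[O]$ be the sum of their idempotents. The ring $R=\zz_{(2)}[G]f$ is free over $\zz_{(2)}[\langle t\rangle]$. It is therefore the fibre product of $R_+=R/(t-1)$ and $R_-=R/(t+1)=\Lambda\otimes\zz_{(2)}$ over their common reduction modulo $2$.

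The ring $R_+$ is a $2$-block of defect zero of $O\rtimes C_4$. Its character has Schur index one, since it occurs once in the permutation character on the cosets of $C_4$. Hence $R_+\simeq M_4(\zz_{(2)})$. It follows that $\Lambda/2\Lambda\simeq M_4(\ff_2)$, and so $\Lambda_2\simeq M_4(\zz_2)$.

Choose a nilpotent $\alpha_-\in\Lambda\setminus2\Lambda$. Its reduction is conjugate to a strictly upper triangular matrix, so it lifts to a nilpotent $\alpha_+\in R_+$. An odd multiple of $(\alpha_+,\alpha_-)\in R$ is the required element.
\end{proof}

\begin{prop}\label{propMod}
Let $e$ be exceptional. If $Ge\simeq H_{40}$ and $k\le2$, or if $Ge\simeq H_{72}$ and $k=1$, then $q_e(G)$ is infinite.
\end{prop}

\begin{proof}
Let $p=5$ in the first case and $p=3$ in the second. By Lemma~\ref{lemLift}, $\Lambda_\ell\simeq M_4(\zz_\ell)$ for every prime $\ell\ne p$. So $D$ is ramified exactly at $p$ and $\infty$. Let $K_n(m)$ be the principal congruence subgroup of level $m$ in $\GL_n(\zz_2)$, with $K_n(1)=\GL_n(\zz_2)$.

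\smallskip
\emph{Step 1: the level.}
Every element of $I$ maps to zero in the group ring of $Ge/O$, where $O$ is the normal Sylow $p$-subgroup of $Ge$. Hence $I\subseteq\operatorname{rad}\Lambda_p$. The pro-$p$ group $1+\operatorname{rad}\Lambda_p$ lies in the pro-$p$ radical $J$ of an Iwahori subgroup $J^+$ of $\GL_2(D\otimes\qq_p)$. Put
$$K=K_4(2k)\times J\times\prod_{\ell\nmid2p}\Lambda_\ell^\times,\qquad K^+=K_4(1)\times J^+\times\prod_{\ell\nmid2p}\Lambda_\ell^\times,\qquad \Delta=A^\times\cap K .$$
Then $E(I)\le\Delta$, by Lemma~\ref{lemI}(iv).

Take $\alpha$ as in Lemma~\ref{lemLift}, multiply it by $p$, and put $u=1+\alpha e$. At every odd prime $u$ lies in the corresponding factor of $K$. At $2$ it gives a noncentral element of
$$C=\ker\big(\SL_4(\zz/2k)\to\SL_4(\zz/k)\big).$$
The normal closure of this element in $\SL_4(\zz/2k)$ is $C$. Indeed, $\SL_4(\ff_2)$ is simple, and the scalars form the only proper nonzero submodule of $\mathfrak{sl}_4(\ff_2)$.

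\smallskip
\emph{Step 2: a newform.}
Let $\psi$ be an odd Dirichlet character of conductor $p$. By the formula of Cohen and Oesterl\'e \cite{CO}, the spaces $S_3(m,\psi)$ of cusp forms of weight three have the following dimensions.
$$\begin{array}{|c|cccc|ccc|}\hline
m&5&10&20&40&3&6&12\\\hline
\dim S_3(m,\psi)&0&1&3&8&0&0&1\\\hline
\end{array}$$
So there are newforms of levels $10$, $12$ and $40$; at level $40$ the oldforms span only five dimensions. Choose level $10$, $12$ or $40$ according as $(p,k)$ is $(5,1)$, $(3,1)$ or $(5,2)$. Let $\pi$ be the corresponding unitary cuspidal representation of $\GL_2(\mathbb A)$.

At $p$, the conductor equals that of the central character. So $\pi_p=\chi_1\times\chi_2$ is a principal series with $\chi_1,\chi_2$ unitary and at most tamely ramified.

At $2$, the central character is unramified and the conductor exponent $c$ is $1$, $2$ or $3$ respectively. The new vector is fixed by the matrices in $\GL_2(\zz_2)$ that are upper triangular modulo $(2k)^2$. A conjugate of this group contains $K_2(2k)$, so $\pi_2$ has a nonzero $K_2(2k)$-fixed vector.

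On the other hand, no twist of $\pi_2$ by a character has a nonzero $K_2(k)$-fixed vector. A representation with such a vector has depth zero and conductor exponent at most $2k-2$. A ramified character of $\qq_2^\times$ has conductor exponent at least $2$. So all twists of such a representation have exponent at most $2k-2$ or at least $4$, whereas $2k-2<c<4$.

\smallskip
\emph{Step 3: transfer to $\GL_2(D)$.}
Let $\sigma$ be the residual representation of $\GL_4(\mathbb A)$ whose local components are the Langlands quotients of $\nu^{1/2}\pi_v\times\nu^{-1/2}\pi_v$, where $\nu=|\det|$. We use the following case of the theorem of Badulescu and Renard \cite[Sections 1 and 18]{BR}. There is a discrete automorphic representation $\Pi$ of $\GL_2(D\otimes\mathbb A)$ such that $\Pi_v=\sigma_v$ for $v\ne p,\infty$, and $\Pi_v$ is the local Jacquet--Langlands transfer of $\sigma_v$ for $v=p,\infty$. It is cuspidal if $\pi$ itself does not transfer to $D^\times$. This is the case here, because $\pi_p$ is not square integrable. We examine $\Pi$ at $\infty$, $p$ and $2$.

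The representation $\Pi_\infty$ is the Langlands quotient of $\nu^{1/2}\delta\times\nu^{-1/2}\delta$, where $\delta$ is the two-dimensional unitary representation of $(D\otimes\rr)^\times$ that is trivial on $\rr_{>0}$. This is the representation of $\mathrm{Spin}(5,1)$ with nonzero cohomology in degrees $1$ and $4$ for trivial coefficients; see \cite[VI.4]{BW} and \cite{Gro}.

We have $\sigma_p=(\chi_1\circ\det)\times(\chi_2\circ\det)$, so $\Pi_p=(\chi_1\circ\mathrm{Nrd})\times(\chi_2\circ\mathrm{Nrd})$. The inducing character is trivial on pro-$p$ subgroups. Hence $\Pi_p$ has a nonzero $J$-fixed vector.

Finally, $\Pi_2$ embeds in $\nu^{-1/2}\pi_2\times\nu^{1/2}\pi_2$. So its Jacquet module has a nonzero vector fixed by $K_2(2k)\times K_2(2k)$. By Jacquet's lemma on subgroups with an Iwahori factorization, $\Pi_2^{K_4(2k)}\ne0$.

We claim that $C$ acts nontrivially on $\Pi_2^{K_4(2k)}$. Otherwise $K_4(k)$ acts on this space through the determinant, and some twist of $\Pi_2$ has a nonzero $K_4(k)$-fixed vector. View this vector as a function in the induced representation. It has a nonzero value at some point of $\GL_4(\zz_2)$, and that value is fixed by $K_2(k)\times K_2(k)$. This contradicts Step 2.

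As $\Pi$ is unramified at all other primes, $C$ acts nontrivially on the space $\Pi_f^K$ of $K$-fixed vectors in the finite part of $\Pi$.

\smallskip
\emph{Step 4: cohomology.}
Let $Y=A^\times\backslash(A\otimes\mathbb A)^\times/\rr_{>0}\mathrm{Sp}(2)K$. By strong approximation, the components of $Y$ are distinguished by the reduced norm, and one of them is $\Delta\backslash\HH$. The group $\SL_4(\zz/2k)$ preserves each component. The group $K^+$ normalizes $K$ and $C$, and it permutes the components transitively.

Cuspidal cohomology injects into ordinary cohomology \cite{Bor}. So $\Pi_f^K$ embeds equivariantly in the cuspidal part of $H^1(Y,\cc)$. Hence $C$ acts nontrivially on the cuspidal part of $H^1(\Delta,\cc)=\operatorname{Hom}(\Delta,\cc)$. By Step 1, so does $u$.

Choose a cuspidal $\phi\in\operatorname{Hom}(\Delta,\cc)$ and $\gamma\in\Delta$ with $\phi(u\gamma u^{-1})\ne\phi(\gamma)$. After passing to a power, we may assume $\gamma\in\Gamma$. Cusp forms have constant term zero, so $\phi$ vanishes on unipotent elements and therefore on $E(I)$. Since $\phi(u\gamma^mu^{-1}\gamma^{-m})\ne0$ for all $m\ge1$, no positive power of $\gamma$ centralizes $u$ modulo $E(I)$. Thus $\alpha e$ persists, and Lemma~\ref{lemDeep} applies.
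\end{proof}

\section{Finite Groups for which $q(G)$ is Finite}\label{secClass}

We first reduce to a short list of groups $Ge$. We then determine which extensions of these groups have ND at the relevant components.

\subsection{Reduction to ten groups}

\begin{prop}\label{propRed}
Suppose that $\qq[G]$ has an exceptional component. Then there is an exceptional $e$ for which one of the following holds\textup{:}
\begin{enumerate}
\item[(a)] $Ge\simeq S_3$, $D_8$, $M_{16}$, $P_{16}$, $P_{32}$ or $Q_8\times C_3$\textup{;}
\item[(b)] $Ge\simeq\SL(2,3)$, $\SL(2,5)$, $H_{40}$ or $H_{72}$\textup{;}
\item[(c)] $Ge$ has a proper spanning subgroup that is a $2$-group of index at least $3$, or $H_{40}$ of index at least $3$, or $H_{72}$, or $\SL(2,5)$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $G\le\GL_2(D)$ spans $M_2(D)$ and does not map onto $S_3$, $D_8$ or $\SL(2,3)$. Let $Z$ be the centre of $G$.

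Suppose first that $D$ is a field. If an element has order $m$ in $\mathrm{PGL}_2(D)$, then $2\cos(2\pi/m)$ lies in $D\cap\rr=\qq$. Hence $G/Z$ is $C_2\times C_2$, $S_3$, $D_8$, $D_{12}$, $A_4$ or $S_4$. Our assumption leaves $C_2\times C_2$ and $A_4$. In both cases the preimage of the four-group is nonabelian, so $Z$ is cyclic of order $2$, $4$ or $6$.

If $G/Z\simeq C_2\times C_2$, then $G$ is $M_{16}$, $P_{16}$ or $Q_8\times C_3$. If $G/Z\simeq A_4$ and $|Z|\ne4$, then $G$ maps onto $\SL(2,3)$. If $G/Z\simeq A_4$ and $|Z|=4$, then the Sylow $2$-subgroup is spanning of index $3$.

Now let $D$ be a quaternion algebra. Then $G$ has a faithful rational-valued irreducible character $\chi$ of degree $4$ that is not realizable over $\rr$. We have $Z\le\{\pm1\}$, and $H\le G$ is spanning exactly when $\chi_H$ is irreducible. By Schur's bound for rational-valued characters \cite{Ser}, $|G|$ divides $2^7\cdot3^2\cdot5$. There is no element of order $9$.

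We use the following observation. Let $O\le G$ be $C_5$ or $C_3\times C_3$. Let $y$ be a $2$-element that normalizes $O$, induces an automorphism of order $4$, and permutes four distinct constituents of $\chi_O$ transitively. Then $O\langle y\rangle$ is spanning, so its central element $y^4$ is $\pm1$. If $y^4=1$, then $\chi_{\langle y\rangle}$ contains the trivial character once and $\chi$ is realizable over $\qq$. Hence $y^4=-1$, and $O\langle y\rangle$ is $H_{40}$ or $H_{72}$.

\smallskip
\emph{Case 1: $O_5(G)\ne1$.}
By Clifford's theorem the observation applies to $O=O_5(G)$. Moreover, $O$ spans a maximal subfield $\qq(\zeta_5)$, so its centralizer has order at most $10$. Thus $G\simeq H_{40}$.

\smallskip
\emph{Case 2: $O_3(G)\ne1$.}
A normal subgroup of order $3$ would be noncentral, and it would be complemented by Gasch\"utz's theorem. Then $G$ would map onto $S_3$. So $O=O_3(G)\simeq C_3\times C_3$ is a minimal normal subgroup. We have $\chi_O=\xi+\xi^{-1}+\eta+\eta^{-1}$ with $\xi,\eta$ independent, and $G/C_G(O)$ is a transitive group of symmetries of this square. The transitive four-group preserves $\langle\xi\eta\rangle$, contrary to minimality. So $G/C_G(O)$ contains an element of order $4$, and $G$ has a spanning subgroup $H_{72}$.

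\smallskip
\emph{Case 3: $G$ has a quasisimple subnormal subgroup $S$.}
By Burnside's theorem $5$ divides $|S|$, so $S$ is normal. By Brauer's theorem on simple groups of order $5\cdot3^a\cdot2^b$ \cite{Bra} and the bound on $|G|$, the simple quotient of $S$ is $A_5$ or $A_6$. The constituents of $\chi_S$ are conjugate, of degree $2$ or $4$. The character tables leave three possibilities.

If $S\simeq\SL(2,9)$ and $\chi_S$ is irreducible, the observation applies to a Borel subgroup and gives a spanning $H_{72}$. If $S\simeq\SL(2,5)$ and $\chi_S$ is irreducible, then $S$ is spanning. Otherwise $S\simeq\SL(2,5)$ and $\chi_S$ is the sum of the two characters of degree $2$. By the Frattini argument they are interchanged by an element that normalizes a subgroup $O$ of order $5$. This element induces an automorphism of order $4$ on $O$. So there is a spanning $H_{40}$ of index at least $6$.

\smallskip
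\emph{Case 4: none of the above holds, and $G$ is not a $2$-group.}
Then $T=O_2(G)$ is the generalized Fitting subgroup, so $C_G(T)\le T$. If $\chi_T$ is multiplicity free, then the number of its constituents is a power of $2$. A Sylow $2$-subgroup of $G$ permutes them transitively and is therefore spanning. This is (c).

Suppose that $\chi_T$ is not multiplicity free. If its constituents are linear, then there are at most two of them, and the abelian group $T$ has index at most $2$. This contradicts $\chi(1)=4$. So $\chi_T=2\theta$, with $\theta$ faithful and rational-valued of degree $2$. Then $T\simeq D_8$ or $Q_8$, and $G/T$ embeds in $\operatorname{Out}(T)\le S_3$. Since $|G|\ge\chi(1)^2|Z|=32$, we get $G/T\simeq S_3$, which was excluded.

\smallskip
\emph{Case 5: $G$ is a $2$-group.}
As $G$ has no cyclic subgroup of index $2$, it has a normal four-subgroup $V$. We may take $V$ to consist of the diagonal matrices with entries $\pm1$. Then $H=C_G(V)$ is the subgroup of diagonal matrices in $G$, and it has index $2$. Each of its two projections spans $D$, so is isomorphic to $Q_8$. Therefore $G$ embeds in $Q_8\wr C_2$, and $G/V$ embeds in $(C_2\times C_2)\wr C_2\le D_8\times D_8$.

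Since $G$ does not map onto $D_8$, the group $G/V$ is abelian. Hence $H/V$ is centralized by an element that interchanges the two factors, and it projects bijectively onto each $Q_8/\{\pm1\}$. So $|G|=32$ and $H/\{\pm1\}\simeq C_2^3$. The nonabelian groups of order $16$ that contain $C_2^3$ are $D_8\times C_2$ and $C_2^2\rtimes C_4$, and both map onto $D_8$. Thus $G/\{\pm1\}$ is abelian and $G$ is extraspecial. Since $\chi$ is not realizable over $\rr$, we conclude that $G\simeq P_{32}$.
\end{proof}

\subsection{Groups having ND at their exceptional components}

Each group in Proposition~\ref{propRed}(a) has exactly one matrix component. The next lemma adapts an argument of Liu and Passman; compare \cite[Proposition~2.5]{LP}.

\begin{lem}\label{lemInv}
Suppose that $e$ is exceptional, that $G$ has \textup{ND} at $e$, and that $Ge\simeq S_3$, $D_8$, $M_{16}$, $P_{16}$ or $P_{32}$. If $y\in G$ is a $2$-element whose image in $Ge$ is a noncentral involution, then $N=\langle y^2\rangle$.
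\end{lem}

\begin{proof}
Choose $g\in G$ that does not commute with $y$ modulo $N$, and put $\alpha=(1-y)g\widehat y$. This element is nilpotent. Since $G/N$ has only one matrix component, $\alpha e=\alpha\widetilde N$. The nonzero coefficients of $\alpha\widetilde N$ are $\pm|\langle y^2\rangle|/k$, and $y^2\in N$.
\end{proof}

\begin{lem}\label{lemS3}
If $e$ is exceptional, $Ge\simeq S_3$ and $k\ge3$, then $G$ does not have \textup{ND} at $e$.
\end{lem}

\begin{proof}
Suppose it does. By Lemma~\ref{lemInv}, $N=\langle y^2\rangle$ is a cyclic $2$-group. An element of order $3$ centralizes $N$, so $G\simeq C_3\rtimes C_{2k}$. By Lemma~\ref{lemI}(ii), $C_3\rtimes C_8$ has ND at $e$. This group has just two matrix components, $M_2(\qq)$ and $M_2(\qq(i))$, so it has ND. But it is known not to have ND; see \cite[Theorem~4.1]{HP} and \cite[Section~3]{JS}.
\end{proof}

Let $\mathcal L=\{D_8,M_{16},P_{16},P_{32},Q_8\times C_3\}$. We call $e$ \emph{listed} if it is exceptional and $Ge\in\mathcal L$. We call $G$ \emph{tame} if it has ND at every listed $e$. Quotients of tame groups are tame, by Lemma~\ref{lemI}(ii). A nilpotent element is the sum of its projections to the matrix components, so Theorem~\ref{thmJM} has the following consequence.

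\begin{enumerate}
\item[$(*)$] Let $G\not\simeq C_4\rtimes C_8$ be nilpotent with at least two matrix components. If at most one of them is not listed, then $G$ is not tame.
\end{enumerate}

\begin{prop}\label{propTame}
A tame group that maps onto a member of $\mathcal L$ is either in $\mathcal L$ or isomorphic to $C_4\rtimes C_4$, $Q_{16}$, $C_4\rtimes C_8$ or $Q_8\times C_4$.
\end{prop}

\begin{proof}
Let $G$ be tame, with $G/N\in\mathcal L$ and $k\ge2$. In the first four cases below, Lemma~\ref{lemInv} shows that $N=\langle t\rangle$ is a cyclic $2$-group. To exclude all $k\geq k_0$, with $k_0$ a power of $2$, it is then enough to exclude $k=k_0$.

\smallskip
\emph{Groups with $G/N\simeq D_8$.}
Lift two generating involutions to $y$ and $y'$. After replacing these by odd powers, we have $y^2=y'^2=t$. So $t$ is central, and $y$ inverts $a=y^{-1}y'$. As $a^4\in N$ is both central and inverted,
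$$G=\langle a,y\mid y^{2k}=1,\ a^y=a^{-1},\ a^4=y^{\epsilon k}\rangle,\qquad\epsilon\in\{0,1\}.$$
For $k=2$ we obtain $C_4\rtimes C_4$ and $Q_{16}$. For $k=4$ and $\epsilon=0$ we obtain $C_4\rtimes C_8$. For $k=4$ and $\epsilon=1$, the matrix components are $M_2(\qq)$ and $M_2(\qq(\zeta_8))$, contrary to $(*)$.

Let $k=8$. If $\epsilon=1$, then the noncyclic normal subgroup $\langle a^2y^4,y^8\rangle$ has quotient $M_{16}$, contrary to Lemma~\ref{lemInv}. If $\epsilon=0$, put
$$c_1=(1+t)(1-t^2)(1+t^4),\qquad c_2=(1+t)(1+t^2)(1-t^4),$$
and $\alpha_j=(1-a^2)c_j(t^j+a)y$ for $j=1,2$. Since $c_j(1+t^{2j})=0$ and $c_1c_2=0$, all products $\alpha_i\alpha_j$ vanish. Both $\alpha_j$ are congruent to $\widehat t\,\widehat a\,y$ modulo $2$. So $\alpha=(\alpha_1+\alpha_2)/2$ is a nilpotent element of $\zz[G]$. Its projection to the matrix component of $G/\langle a^2y^4\rangle\simeq M_{16}$ is $\alpha_1/2\notin\zz[G]$. Hence $k\le4$.

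\smallskip
\emph{Groups with $G/N\simeq M_{16}$.}
Let $k=2$, and lift the generators $a,b$ of $M_{16}$ to $a,y$. Then $y^2=t$. The element $w=a^{-1}a^y$ lies in $a^4N$, so it commutes with $a$ and satisfies $w^4=1$. Thus $(a^4)^y=a^4w^4=a^4$, and $w$ is central. From $a=a^{y^2}=aw^2$ we get $w^2=1$, and so $a^8=1$.

If $w=a^4$, there are exactly two matrix components. They belong to $G/\langle t\rangle$ and $G/\langle tw\rangle$, which are both isomorphic to $M_{16}$. This contradicts $(*)$. If $w=a^4t$, then $G=\langle ya^2\rangle\rtimes\langle a\rangle\simeq C_4\rtimes C_8$. If $k\ge4$, it follows that $G$ maps onto $D_8$ and has order at least $64$. This contradicts the previous case.

\smallskip
\emph{Groups with $G/N\simeq P_{16}$.}
We may assume $k\in\{2,4\}$. Lift $\gamma_1,\gamma_2,\gamma_3$ to $y_1,y_2,y_3$ with $y_i^2=t$. Then $N$ is central. The commutators $z_{ij}=[y_i,y_j]$ lie in the coset $X$ of $N$ that maps to $-1$.

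Conjugation by $y_i$ multiplies all elements of $X$ by one element $u_i\in N$, and $u_i^2=1$. Because $y_i^2$ and $y_j^2$ are central, both $y_i$ and $y_j$ invert $z_{ij}$. So $u_i=z_{ij}^{-2}=u_j$. The element $c=y_1y_2y_3$ has its square in $X$, so it centralizes $X$. Thus $u_1^3=1$, and all $u_i$ are trivial. We conclude that the $z_{ij}$ are central involutions.

If the $z_{ij}$ are all equal, then
$$G=\langle y_1y_2^{-1},y_2y_3^{-1}\rangle\times\langle c\rangle\simeq Q_8\times C_{2k}.$$
The group $Q_8\times C_8$ has two matrix components, so $(*)$ gives $k=2$.

Otherwise we may assume $z_{12}=z_{13}=z$ and $z_{23}=zs$, where $s$ is the involution of $N$. If $k=2$, then $G/\langle z\rangle\simeq P_{16}$ and $G/\langle zs\rangle\simeq Q_8\times C_2$. So $G$ has exactly two matrix components, both listed, contrary to $(*)$. If $k=4$, then $G/\langle zs,y_2y_3^{-1}\rangle\simeq M_{16}$ and $|G|=64$, contrary to the previous case.

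\smallskip
\emph{Groups with $G/N\simeq P_{32}$.}
We may assume $k=2$. Apply the preceding computation to lifts of any three of $\gamma_1,\dots,\gamma_5$. It shows that the preimage $Z$ of $\{\pm1\}$ is a central four-group. Squaring in the quotients of $G$ by the three subgroups of order $2$ in $Z$ defines three quadratic forms on $G/Z\simeq\ff_2^4$. Their sum is zero. By Lemma~\ref{lemInv} there is no involution outside $Z$, so each of the $15$ nonzero vectors is a zero of exactly one of the forms.

A form has $3$ nontrivial zeros if its group is $Q_8\times C_2^2$, and $5$ if its group is $P_{32}$. It has $7$ if its group is $P_{16}\times C_2$ or $C_4\times C_2^3$, and at least $9$ in all other cases. So the three numbers are $5,5,5$ or $5,3,7$. In the first case all three matrix components are listed, contrary to $(*)$.

In the second case, the polar form of rank $4$ is the sum of the other two polar forms. So the third group is nonabelian and equals $P_{16}\times C_2$. Then $G$ has order $64$ and maps onto $P_{16}$, contrary to the previous case.

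\smallskip
\emph{Groups with $G/N\simeq Q_8\times C_3$.}
By Lemma~\ref{lemI}(iii), $N$ has no proper supplement in $G$, so it lies in the Frattini subgroup. Hence $G=S\times C_{3^j}$, where $S$ is a two-generator $2$-group that maps onto $Q_8$. If $|S|>8$, then $S$ maps onto $C_4\rtimes C_4$, the only two-generator group of order $16$ with quotient $Q_8$. Then $G$ maps onto $D_8$, which is impossible by the first case. So $S=Q_8$ and $j\geq2$. But the quotient $Q_8\times C_9$ has exactly two matrix components, contrary to $(*)$.
\end{proof}

\subsection{Second main result: the classification}

\begin{thmA}\label{thmB}
Let $G$ be a finite group. Then $q(G)$ is finite if and only if one of the following holds\textup{:}
\begin{enumerate}
\item[(i)] $\qq[G]$ has no exceptional component\textup{;}
\item[(ii)] $G$ is one of the groups
\begin{gather*}
S_3,\quad D_8,\quad Q_{12},\quad Q_{16},\quad C_4\rtimes C_4,\quad M_{16},\quad D_8\circ C_4,\\
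Q_8\times C_3,\quad Q_8\times C_4,\quad C_4\rtimes C_8,\quad D_8\circ Q_8
\end{gather*}
\textup{(}and then $q(G)=1$\textup{);}
\item[(iii)] $G\simeq D_{12}$ \textup{(}and then $q(G)\simeq S_3$\textup{)}.
\end{enumerate}
Moreover, if $q(G)$ is infinite and $|G|>80$, then $q(G)$ contains a free group of rank two.
\end{thmA}

\begin{proof}
In case (i), $q(G)$ is finite by Theorem~\ref{thmA}. The group $C_4\rtimes C_8$ has ND by Theorem~\ref{thmJM}. The other groups in (ii) have only one matrix component \cite[Sections 4.3 and 5.4]{JS}.

Let $G=D_{12}=S_3\times C_2$. For both matrix components, $\Lambda$ is the order in the proof of Proposition~\ref{propCox}(i), and $I=2I_0$. By \eqref{eqTri}, $E(I)$ has index $6$ in $\Gamma_1(3)$. So it is the kernel of the reduction $\Gamma_1(3)\to\SL_2(\ff_2)$. The group $\U(G)$ contains the diagonal copy $\U(S_3)$ of $\Gamma_1(3)$ in $\Gamma_1(3)\times\Gamma_1(3)$. The two coordinates of any element of $\U(G)$ are congruent modulo $2$. Hence $q(G)\simeq\SL_2(\ff_2)\simeq S_3$.

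Conversely, suppose that none of (i), (ii), (iii) holds. By Theorem~\ref{thmA}(i), it suffices to find $e$ such that $q_e(G)$ is infinite, and contains a free group of rank two if $|G|>80$. Choose $e$ as in Proposition~\ref{propRed}.

In case (c), Lemma~\ref{lemI} shows that ND fails at $e$. With Lemma~\ref{lemMu} it also gives
$$\mu(I)\ge\min\{9\cdot4\sqrt2,\ 9\cdot4\sqrt5,\ 4\cdot12,\ 4\cdot100\}>40 .$$
Here $|G|>32$, so Proposition~\ref{propFill} applies.

In case (b), ND fails at $e$ by Lemma~\ref{lemLift}. If $Ge\simeq\SL(2,3)$, then $e$ is deep by Proposition~\ref{propCox}. If $Ge\simeq H_{40}$ with $k\le2$, or $Ge\simeq H_{72}$ with $k=1$, we apply Proposition~\ref{propMod}. In all other cases $\mu(I)\geq40$ by Lemma~\ref{lemMu}, and Proposition~\ref{propFill} applies.

In case (a), suppose first that $Ge\simeq S_3$. The groups with $k\le2$ are $S_3$, $Q_{12}$ and $D_{12}$, so $k\ge3$. Then ND fails at $e$ by Lemma~\ref{lemS3}, and $e$ is deep by Proposition~\ref{propCox}.

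Suppose next that $Ge\in\mathcal L$. By Proposition~\ref{propTame}, $G$ is not tame, so we may replace $e$ by a listed idempotent at which ND fails. Then $k\ge2$. If $Ge\simeq M_{16}$, then $\mu(I)\ge32\sqrt2>40$ and $|G|>16=2\dim_\qq A$, so $e$ is deep by Proposition~\ref{propFill}. Otherwise $e$ is deep by Proposition~\ref{propCox}.

In every case $q_e(G)$ is infinite. Finally, let $|G|>80$. Then $k\ge14$ if $Ge\simeq S_3$, and $k\ge4$ if $|Ge|\le24$. Also $k\ge3$ if $Ge\simeq P_{32}$ or $H_{40}$, and $k\ge2$ if $Ge\simeq H_{72}$. Lemma~\ref{lemMu} therefore gives $\mu(I)\ge40$ in cases (a) and (b) as well, and Proposition~\ref{propFill} provides the free subgroup.
\end{proof}

\section{Concluding Remark}\label{secEnd}

It is stated in \cite[Theorem~5(ii)]{JM} that $q(G)$ is finite whenever $|G|\le16$. By Theorem~\ref{thmB}, this fails for four groups: $D_8\times C_2$, $D_{16}$, the semidihedral group of order $16$, and $C_2^2\rtimes C_4$.

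One can see this directly. Each of the four groups maps onto $D_8$ with $k=2$, so $I=4\Lambda$. The group $W_2$ in the proof of Proposition~\ref{propCox}(ii) is then the infinite Euclidean reflection group of type $(2,4,4)$. In each case some noncentral involution of $D_8$ lifts to an involution $y$ of $G$. A unit $1+(1-y)g(1+y)$ then maps to a half-turn, and the conjugates of a half-turn generate an infinite group.

Our arguments do not use that statement. We use Theorem~\ref{thmJM} only to know that $C_4\rtimes C_8$ has ND and for the few groups to which $(*)$ is applied. For those groups the failure of ND goes back to Liu \cite{Liu} and to Jespers and Sun \cite{JS}.

The example also shows that an infinite factor $q_e(G)$ can be virtually abelian. By Theorem~\ref{thmB}, only finitely many groups $G$ can have $q(G)$ infinite and virtually abelian. Proposition~\ref{propMod} does not decide this for the groups it covers.

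\begin{prob*}
Determine the groups $G$, necessarily of order at most $80$, for which $q(G)$ is infinite and virtually abelian.
\end{prob*}

\begin{thebibliography}{HPW}

\bibitem[BR]{BR} A. I. Badulescu and D. Renard, \emph{Unitary dual of $\GL(n)$ at archimedean places and global Jacquet--Langlands correspondence}, Compos. Math. 146 (2010), 1115--1164.

\bibitem[Bor]{Bor} A. Borel, \emph{Stable real cohomology of arithmetic groups II}, in: Manifolds and Lie groups, Progr. Math. 14, Birkh\"auser, 1981, 21--55.

\bibitem[BW]{BW} A. Borel and N. Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem[Bra]{Bra} R. Brauer, \emph{On simple groups of order $5\cdot3^a\cdot2^b$}, Bull. Amer. Math. Soc. 74 (1968), 900--903.

\bibitem[BH]{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

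\bibitem[CO]{CO} H. Cohen and J. Oesterl\'e, \emph{Dimensions des espaces de formes modulaires}, in: Modular functions of one variable VI, Lecture Notes in Math. 627, Springer, 1977, 69--78.

\bibitem[EKV]{EKV} F. Eisele, A. Kiefer and I. Van Gelder, \emph{Describing units of integral group rings up to commensurability}, J. Pure Appl. Algebra 219 (2015), 2901--2916.

\bibitem[ERT]{ERT} B. Everitt, J. G. Ratcliffe and S. T. Tschantz, \emph{Right-angled Coxeter polytopes, hyperbolic six-manifolds, and a problem of Siegel}, Math. Ann. 354 (2012), 871--905.

\bibitem[FM]{FM} K. Fujiwara and J. F. Manning, \emph{CAT$(0)$ and CAT$(-1)$ fillings of hyperbolic manifolds}, J. Differential Geom. 85 (2010), 229--269.

\bibitem[Gro]{Gro} H. Grobner, \emph{Automorphic forms, cohomology and CAP representations. The case $\GL_2$ over a definite quaternion algebra}, J. Ramanujan Math. Soc. 28 (2013), 19--48.

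\bibitem[HP]{HP} A. W. Hales and I. B. S. Passi, \emph{Group rings and Jordan decomposition}, in: Groups, rings, group rings, and Hopf algebras, Contemp. Math. 688, Amer. Math. Soc., 2017, 103--111.

\bibitem[HPW]{HPW} A. W. Hales, I. B. S. Passi and L. E. Wilson, \emph{The multiplicative Jordan decomposition in group rings, II}, J. Algebra 316 (2007), 109--132.

\bibitem[JM]{JM} G. Janssens and L. Margolis, \emph{On integral decomposition of unipotent elements in integral group rings}, Math. Proc. Cambridge Philos. Soc. (2025). Statements and numbering refer to arXiv:2307.14820.

\bibitem[JS]{JS} E. Jespers and W.-L. Sun, \emph{Nilpotent decomposition in integral group rings}, J. Algebra 575 (2021), 127--158; arXiv:2010.07957.

\bibitem[Liu]{Liu} C.-H. Liu, \emph{Multiplicative Jordan decomposition in group rings and $p$-groups with all noncyclic subgroups normal}, J. Algebra 371 (2012), 300--313.

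\bibitem[LP]{LP} C.-H. Liu and D. S. Passman, \emph{Multiplicative Jordan decomposition in group rings of $3$-groups}, J. Algebra Appl. 8 (2009), 505--519.

\bibitem[MS]{MS} P. McMullen and E. Schulte, \emph{Abstract regular polytopes}, Cambridge Univ. Press, 2002.

\bibitem[MoS]{MoS} L. Mosher and M. Sageev, \emph{Nonmanifold hyperbolic groups of high cohomological dimension}, preprint, 1997.

\bibitem[Ser]{Ser} J.-P. Serre, \emph{Bounds for the orders of the finite subgroups of $G(k)$}, in: Group representation theory, EPFL Press, 2007, 405--450.

\end{thebibliography}

\end{document}
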